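\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newcommand{\F}{\mathbb F}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Unitals in planes over fields]
  {Unitals and small Steiner systems\newline in planes over fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The embeddings of Hermitian unitals and of Ree unitals in projective
planes over fields were determined by Grundh\"ofer, Stroppel and Van
Maldeghem, and by Nagy. We treat arbitrary unitals: if a unital of order
$n\ge4$ is embedded in $\PG(2,K)$, then $n$ is a prime power and the
unital lies in a subplane of order $n^2$. More generally, an embedded
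Steiner system $S(2,k,v)$ with $k\ge4$ and $v\le k(k-1)^2$ is a
projective or affine subplane, or a maximal arc or a unital of a
subplane. The bound on $v$ is within $k$ of best possible when $k-1$ is
a prime power.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a commutative field. A Steiner system $S(2,k,v)$
\emph{embedded} in $\PG(2,K)$ is a set $S$ of $v$ points, not all
collinear, that meets every line in $0$, $1$ or $k$ points. Each point
of $S$ is then on $r=(v-1)/(k-1)$ lines of the last kind, and $r\ge k$.
A \emph{unital} of order $n$ is an $S(2,n+1,n^3+1)$. We say that $S$
\emph{lies in} $\PG(2,q)$ if $\F_q\subseteq K$ and some projectivity of
$\PG(2,K)$ takes $S$ into the subplane $\PG(2,\F_q)$.

\begin{theorem}\label{thm:unital}
If a unital of order $n\ge3$ is embedded in $\PG(2,K)$, then $n$ is a
prime power, and either the unital lies in $\PG(2,n^2)$, or $n=3$ and it
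lies in $\PG(2,8)$.
\end{theorem}

Abstract unitals need not have prime power order: Mathon~\cite{Mathon}
and Bagchi and Bagchi~\cite{BB} found one of order $6$. The exception
for $n=3$ is realized by the smallest Ree unital, see
Gr\"uning~\cite{Gruning}, and the nine flexes of a complex cubic show
that $n=2$ has to be excluded. The embedding problem over arbitrary
fields was solved for Hermitian unitals by Grundh\"ofer, Stroppel and
Van Maldeghem~\cite{GSV} (for $K=\F_{n^2}$ see Korchm\'aros, Siciliano
and Sz\H{o}nyi~\cite{KSS}), and for Ree unitals by Nagy~\cite{Nagy}.
These proofs use the structure of the unitals in question. As far as we
know, it was open whether the order of an embedded unital must be a prime
power, even for finite $K$.

For general Steiner systems with $k\ge4$, Hirzebruch's
inequality~\cite{Hirzebruch} excludes characteristic zero. Embedded
affine planes were described by Rigby~\cite{Rigby}, and
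Ueberberg~\cite{Ueberberg} classified the systems embedded in a plane of
order at most $(k-1)^2$. Our main result assumes nothing about the field
or the structure of the system. It implies Theorem~\ref{thm:unital},
because a unital has $r=n^2$ and $v\le(n+1)n^2$, and the only $n\ge3$ for
which $n^2-1$ is a prime power is $n=3$.

\begin{theorem}\label{thm:main}
Let $S$ be an $S(2,k,v)$ embedded in $\PG(2,K)$, where $k\ge4$ and
$v\le k(k-1)^2$. Then $S$ lies in $\PG(2,q)$ for $q=r-1$ or $q=r$.
\end{theorem}

We recover the Frobenius map of the subplane as a logarithmic vector
field~\cite{Saito} of the line arrangement dual to $S$. Its degree is
bounded by the Riemann--Roch argument of
Schwarzenberger~\cite{Schwarzenberger}; in characteristic zero, compare
du Plessis and Wall~\cite{dPW}. We then show, in the manner of
R\'edei~\cite{Redei}, that several Taylor coefficients have too many
zeros to be nonzero. One of them yields the extactic polynomial of the
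vector field~\cite{Pereira}, and others are Wronskians of the kind used
by St\"ohr and Voloch~\cite{SV}. Only standard facts on vector bundles
are assumed.

\section{Proof of Theorem~\ref{thm:main}}

We replace $K$ by its algebraic closure, and return to the original
field at the end of Step~7. The hypothesis on $v$ says that $r<k(k-1)$.
Represent the points of $S$ by vectors $w\in K^3$, and let $\ell_w$ be
the line $\ip{w}{X}=0$ of the dual plane, where $X=(x,y,z)$. Call the
intersection points of these $v$ lines \emph{nodes}. Every node is on
exactly $k$ of the lines, and every $\ell_w$ contains exactly $r$ nodes.
For a triple $F$ of forms of the same degree, write
\[
 F(X+\tau T)=\sum_{j\ge0}F^{[j]}(X,T)\,\tau^j .
\]
A superscript $(s)$ means that each coordinate is raised to the power
$s$. Three vanishing criteria will be used.
(a)~A form of degree less than $v$ that vanishes on all the $\ell_w$ is
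zero.
(b)~A form of degree less than $r$ that vanishes at all nodes is zero, as
it vanishes on every $\ell_w$.
(c)~Let $G(X,T)$ be homogeneous of degree less than $r$ in $X$ and of
degree less than $k$ in $T$. If $G$ vanishes whenever $X$ and $T$ are on
a common line $\ell_w$, then $G=0$. Indeed, for a node $X_0$ the form
$G(X_0,T)$ vanishes on $k$ lines, so it is zero, and (b) applies to the
coefficients of $G$.

\smallskip\noindent\emph{Step 1: a vector field of small degree.}
Call a triple $\Phi$ of forms of degree $d$ \emph{tangent} if
$\ip{w}{\Phi}$ vanishes on $\ell_w$ for every $w\in S$. By the Euler
sequence, the tangent triples, taken modulo multiples of $X$, are the
global sections of $\mathcal E(d)$, where $\mathcal E$ is defined by the
exact sequence
\[
 0\longrightarrow\mathcal E\longrightarrow\mathcal T_{\mathbb P^2}(-1)
 \longrightarrow\bigoplus_{w\in S}\mathcal O_{\ell_w}
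 \longrightarrow\mathcal C\longrightarrow0 .
\]
The image of the middle map has no nonzero subsheaf of finite support, so
$\mathcal E$ is locally free of rank two. The sheaf $\mathcal C$ is
supported at the nodes. In affine coordinates centred at a node, the
field $P\partial_x+Q\partial_y$ is tangent to a line through the origin
exactly when $xQ-yP$ vanishes on it. For $P,Q$ homogeneous of degree $i$,
the expression $xQ-yP$ is an arbitrary binary form of degree $i+1$, so
the $k$ lines impose $\min(i+2,k)$ independent conditions. Thus
$\mathcal C$ has length $\binom{k-1}{2}$ at each of the
$v(v-1)/(k(k-1))$ nodes, and
\begin{equation}\label{eq:chi}
 \chi(\mathcal E(t))=(t+1)(t+3-v)+\frac{v(v-1)(k-2)}{2k}.
\end{equation}
By Riemann--Roch, the Chern classes of $\mathcal E$ are $c_1=1-v$ and
$c_2=(v-1)(v-k)/k$.

As $k\ge4$, the right side of \eqref{eq:chi} is at least
$-(v-2)^2/4+v(v-1)/4>0$. Take $t=\lfloor(v-3)/2\rfloor$. Serre duality
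gives $h^2(\mathcal E(t))=h^0(\mathcal E(v-4-t))\le h^0(\mathcal E(t))$,
so $\mathcal E(t)$ has a nonzero section. Let $d\le t$ be least such that
$\mathcal E(d)$ has one, and represent it by a tangent triple $\Phi$. By
minimality this section has finitely many zeros. Their number, counted
with multiplicity, is $c_2(\mathcal E(d))=c_2-d(v-1-d)$, so
$d(v-1-d)\le c_2$. On the other hand, $v-1=(k-1)r$ and $r\le k(k-1)-1$
give
\[
 (r+1)(v-2-r)-c_2=\frac{r\bigl((k-1)^2-r\bigr)}{k}+(k-3)r-1
 \ge\frac r2-1>0 .
\]
Since $d(v-1-d)$ increases with $d$ up to $(v-1)/2$, we conclude that
$d\le r$.

\smallskip\noindent\emph{Step 2: no common factor.}
Put $Y=X\times\Phi$, a nonzero triple of forms of degree $d+1$ with
$\ip{Y}{X}=0$. On $\ell_w$ we have $w\times Y=\ip{w}{\Phi}X$, so tangency
means that $Y$ is a multiple of $w$ at every point of $\ell_w$. In
particular $Y$ vanishes at the nodes, and (b) gives
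\begin{equation}\label{eq:d}
 r-1\le d\le r .
\end{equation}

Let $g$ be the greatest common divisor of the coordinates of $Y$, let
$e=\deg g$, and put $Y_1=Y/g$. At most $e$ of the lines $\ell_w$ are
components of $g=0$. Along each of the others $Y_1$ is a multiple of $w$,
so $Y_1$ vanishes where two of the others meet. On any one of them,
$Y_1$ therefore has at least $r-\lfloor e/(k-1)\rfloor$ zeros without
vanishing identically. Hence $r+1-e\ge r-\lfloor e/3\rfloor$, that is,
$e\le1$. Suppose that $e=1$. Then $Y_1$ vanishes at all nodes. As
$\ip{Y_1}{X}=0$, we can write $Y_1=X\times\Phi_1$ with
$\deg\Phi_1=d-1<r$. At a node, $\Phi_1$ is a multiple of $X$, so
$\ip{w}{\Phi_1}$ has $r$ zeros on $\ell_w$. Thus $\Phi_1$ is tangent,
against the choice of $d$. So \emph{the coordinates of $Y$ have no common
factor}.

\smallskip\noindent\emph{Step 3: vanishing coefficients.}
Consider the expansion
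\begin{equation}\label{eq:phi}
 \varphi(\tau)=\det\bigl(X,T,\Phi(X+\tau T)\bigr)
 =-\ip{Y(X+\tau T)}{T}=\sum_{j=0}^{d}G_j(X,T)\,\tau^j .
\end{equation}
Here $G_j=\det(X,T,\Phi^{[j]})$ has degree $d+1-j$ in $X$ and $j+1$ in
$T$. It vanishes when $X,T\in\ell_w$, since all three columns are then
orthogonal to $w$. By (c) and \eqref{eq:d}, $G_j=0$ for $2\le j\le k-2$.

For $j=1$, note that $G_1(X,\Phi(X))$ has degree $3d<v$ and vanishes on
every $\ell_w$, so it is zero by (a). Euler's identity
$\Phi^{[1]}(X,X)=d\cdot\Phi$ now gives
$G_1(X,\alpha X+\beta\Phi)=\beta^2G_1(X,\Phi)=0$. As a polynomial in $T$
over $K(X)$, $G_1$ is therefore divisible by $G_0=-\ip{Y}{T}$. By Step~2
and Gauss's lemma, it is divisible by $G_0$ in $K[X,T]$. Its degree in
$X$ is smaller than that of $G_0$, so it is zero. Hence
\begin{equation}\label{eq:gap}
 G_1=G_2=\dots=G_{k-2}=0 .
\end{equation}

\smallskip\noindent\emph{Step 4: extracting a root.}
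Substituting $X+\tau T$ for $X$ in \eqref{eq:gap} shows that
$\varphi(\tau+\eta)\equiv\varphi(\tau)\pmod{\eta^{k-1}}$. Thus
$\binom ijG_i=0$ for all $i$ and $1\le j\le k-2$. Since $d>0$ and
$G_d=\ip{X}{Y(T)}\ne0$, the field $K$ has characteristic $p>0$. Let $s_0$
be the least power of $p$ with $s_0\ge k-1$. By Lucas's theorem, $G_i=0$
unless $s_0\mid i$. Put $\tau=1$ and $T=Z-X$ in \eqref{eq:phi}, and let
$\mathfrak d\subset K[X,Z]$ be the ideal generated by the coordinates of
$Z-X$. We obtain
\begin{equation}\label{eq:sym}
 \ip{Y(Z)}{X}+\ip{Y(X)}{Z}=\sum_{i>0}G_i(X,Z-X)\in\mathfrak d^{\,s_0+1}.
\end{equation}
Let $A=(A_{ij})$ be the Jacobian matrix of $Y$. It is alternating because
$G_1=0$, and differentiating $\ip{Y}{X}=0$ gives $Y=AX$. Differentiating
\eqref{eq:sym} with respect to the $i$th coordinate of $X$ and the $j$th
coordinate of $Z$ gives $A_{ij}(Z)-A_{ij}(X)\in\mathfrak d^{\,s_0-1}$. So
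the Hasse derivatives of $A_{ij}$ of orders $1,\dots,s_0-2$ vanish. As
$s_0\ge3$, these orders include all powers of $p$ below $s_0$, and
$A_{ij}$ is an $s_0$th power.

Since $A$ is alternating, $AX$ is the cross product of $X$ with a triple
of entries of $A$. We take this triple as our new $\Phi$. It is tangent,
because $Y$ has not changed. Write
\[
 \Phi=\Psi^{(s)},\qquad m=\deg\Psi=d/s,
\]
with the power $s$ of $p$ as large as possible; then $s\ge k-1\ge3$.
Tangency becomes
\begin{equation}\label{eq:L}
 \ip{w}{X}\ \text{ divides }\ L_w:=\ip{w^{(1/s)}}{\Psi}
 \qquad\text{for all }w\in S .
\end{equation}
The coordinates of $\Psi$ have no common factor, by Step~2. Moreover
$\Psi\times\Psi^{[1]}\ne0$. Otherwise each partial derivative of $\Psi$
would be a polynomial multiple of $\Psi$, hence zero, and $s$ would not
be maximal. We remain free to change coordinates: the substitution
$X\mapsto MX$ replaces $\Psi$ by $M^{(1/s)}\Psi(M^{-1}X)$.

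\smallskip\noindent\emph{Step 5: images of lines.}
Put $I_j(X,T)=\det(\Psi,\Psi^{[1]},\Psi^{[j]})$, so that
\begin{equation}\label{eq:I}
 \ip{\Psi\times\Psi^{[1]}}{\Psi(X+\tau T)}=\sum_{j=2}^{m}I_j(X,T)\,\tau^j .
\end{equation}
The degree of $I_j$ is less than $3m\le r$ in $X$, and is $j+1$ in $T$.
By \eqref{eq:L}, $I_j$ vanishes when $X,T\in\ell_w$. So (c) gives $I_j=0$
for $j\le k-2$. Since $sm\le r<k(k-1)$, either $m\le k-2$ or $m=s=k-1$.
In the first case all the $I_j$ are zero. The next step proves the same
in the second case.

\smallskip\noindent\emph{Step 6: the case $m=s=k-1$.}
Here $r\ge s^2$ and $v\ge s^3+1$. Suppose that $I_s\ne0$, and let $V$ be
the span of the coordinates of $\Psi$. Then $V$ has dimension three, and
so does its restriction to a general line $X+\tau T$. By \eqref{eq:I}
with $X+\tau_0T$ in place of $X$, this restriction contains
$(\tau-\tau_0)^s$ for almost all $\tau_0$, hence it contains $1$ and
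$\tau^s$. Consequently, \emph{the restriction of a two-dimensional
subspace of $V$ to a general line contains the $s$th power of a nonzero
linear form}.

Call a node $X_0$ \emph{good} if $(\Psi\times\Psi^{[1]})(X_0,T)\ne0$ for
some $T$. Given a good node, choose coordinates in which $X_0=(0,0,1)$
and $x$, $y$, $x+y$ define three of the $s+1$ lines through it. Let $P,Q$
be the first two coordinates of $\Psi$. By \eqref{eq:L}, $x\mid P$,
$y\mid Q$ and $x+y\mid P+Q$. So modulo $(x,y)^2$ we have
$P\equiv\lambda xz^{s-1}$ and $Q\equiv\lambda yz^{s-1}$, where
$\lambda\ne0$ because $X_0$ is good. If $x+ay=0$ is one of the lines
through $X_0$, then $x+ay\mid P+a^{1/s}Q$, whence $a^{1/s}=a$. The
product of the $s+1$ lines is therefore $xy^s-x^sy$, and $xQ-yP$ vanishes
on each of them. Comparing degrees, $xQ-yP=c(xy^s-x^sy)$ with $c\in K$,
and so
\[
 P=xU+cx^s,\qquad Q=yU+cy^s
\]
for a form $U$ of degree $s-1$ with $U(X_0)=\lambda$. By the previous
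paragraph, on a general line the product of $U$ with some nonzero linear
form is an $s$th power. So $U$ has a single zero on a general line, and
$U=u^{s-1}$ for a linear form $u$ with $u(X_0)\ne0$. It follows that, for
every line $\ell_w$ through $X_0$,
\begin{equation}\label{eq:add}
 L_w=\alpha\ip{w}{X}u^{s-1}+\beta\ip{w}{X}^s
 \qquad\text{for some }\alpha,\beta\in K,\ \alpha\ne0 .
\end{equation}

The nodes that are not good are zeros of a nonzero form of degree $2s-1$.
Some $\ell_w$ is not a component of this curve, and it contains at least
$s^2-(2s-1)\ge2$ good nodes. Let $u,u'$ be the linear forms belonging to
two of them. By \eqref{eq:add} they are proportional on $\ell_w$, so up
to a scalar $u'=u+\mu\ip{w}{X}$. As $s\ge3$, comparing the coefficients
of $\ip{w}{X}^2u^{s-2}$ in the two expressions for $L_w$ gives $\mu=0$.
The forms \eqref{eq:add} of the lines through these two nodes span $V$.
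Hence every coordinate of $\Psi$ is the sum of an $s$th power and
$u^{s-1}$ times a linear form.

Now choose coordinates in which $u=z$. For $X=(x,y,1)$ and
$T=(t_1,t_2,0)$ we get
\[
 \Psi(X+\tau T)=\Psi(X)+\tau\,a(T)+\tau^s\,b(T),
\]
where $a$ and $b$ are triples of binary forms of degrees $1$ and $s$. The
triple $N=a\times b$, of degree $s+1$, is nonzero, since $V$ restricts to
a three-dimensional space on a general line. Let $\ell_w$ be any of our
lines other than $z=0$, and let $T$ be the point where it meets $z=0$. By
\eqref{eq:L}, $w^{(1/s)}$ is orthogonal to $a(T)$ and $b(T)$. So either
$N(T)=0$, or $w$ is proportional to $N(T)^{(s)}$ and is determined by
$T$. In both cases $T$ is a zero of the binary form
\[
 h=t_1N_1^s+t_2N_2^s
\]
of degree $s^2+s+1$. If $h=0$, then comparing exponents modulo $s$ gives
$N_1=N_2=0$; as $\ell_w$ is not $z=0$, we must then have $N(T)=0$. So in
any case at most $s^2+s+1$ points $T$ occur. At most $s+1$ of them are
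zeros of $N$, and each of these is on at most $s+1$ of our lines. Each of
the others accounts for one line. Allowing for the line $z=0$,
\[
 v\le1+(s^2+s+1)+(s+1)s=2s^2+2s+2<s^3+1,
\]
a contradiction. Hence $I_s=0$.

\smallskip\noindent\emph{Step 7: the subplane.}
The right side of \eqref{eq:I} is zero and $\Psi\times\Psi^{[1]}\ne0$, so
$\Psi$ maps a general line into a line. Therefore
\begin{equation}\label{eq:col}
 \det\bigl(\Psi(X),\Psi(X'),\Psi(X'')\bigr)=0
 \qquad\text{for all collinear }X,X',X'' .
\end{equation}
Also, $\Psi$ does not vanish at a node. If it did, $Y$ would vanish there
to order at least $s\ge3$, and would have at least $r+2>d+1$ zeros on a
line $\ell_w$, contrary to Step~2.

Choose coordinates in which $x=0$, $y=0$ and $z=0$ are three of our
lines. By \eqref{eq:L}, $\Psi=(\Psi_1,\Psi_2,\Psi_3)$ takes each unit
vector to a nonzero multiple of itself. Applying \eqref{eq:col} to lines
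through these three points, we find that $\Psi_1/\Psi_3$, $\Psi_2/\Psi_3$
and $\Psi_1/\Psi_2$ do not depend on $y$, $x$ and $z$, respectively. At
$z=1$ the first two are rational functions $f_1(x)$ and $f_2(y)$, and the
condition on the third reads
$f_1(\lambda x)/f_1(x)=f_2(\lambda y)/f_2(y)$. So $f_1$ and $f_2$ are
monomials of the same degree, which is positive as $f_1(0)=0$. Since the
coordinates of $\Psi$ have no common factor,
$\Psi=(\gamma_1x^m,\gamma_2y^m,\gamma_3z^m)$ with all $\gamma_i\ne0$. On
the line $z=x+y$, \eqref{eq:col} says that $x^m$, $y^m$ and $(x+y)^m$ are
linearly dependent. Hence $m$ is a power of $p$, and $m=1$ by the choice
of $s$.

Put $q=s=d$. After rescaling the coordinates, $\Phi=X^{(q)}$. Every node
satisfies $X\times X^{(q)}=0$, so the nodes, and with them the lines
$\ell_w$, are defined over $\F_q$. By \eqref{eq:d}, $q\in\{r-1,r\}$.

Finally, let $K_0$ be the original field. The set $S$ contains four
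points, no three collinear, and we choose coordinates over $K_0$ in which
they form the standard frame. The projectivity taking $S$ into
$\PG(2,\F_q)$ can be composed with one defined over $\F_q$ so as to fix
this frame, and it is then the identity. So
$S\subseteq\PG(2,\F_q\cap K_0)$. At least $r\ge q$ lines of this plane
pass through a point, which forces $\F_q\subseteq K_0$. \qed

\smallskip
The bound on $v$ enters twice: it gives $d\le r$ in Step~1, and it gives
$sm<k(k-1)$ in Step~5.

\section{Small Steiner systems}

Let $S\subseteq\PG(2,q)$ be as in Theorem~\ref{thm:main}. If $r=q+1$,
then every line of $\PG(2,q)$ meets $S$ in $0$ or $k$ points, and
$v=(k-1)q+k$. For $k=q+1$ this makes $S$ the whole subplane. Otherwise
the lines through a point outside $S$ show that $k\mid v$, so $k\mid q$.
If $k=q$, then $S$ has $q^2$ points and meets only $q^2+q$ lines, so it
is the complement of a line. If $k<q$, then $S$ is a maximal arc of
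degree $k$. Ball, Blokhuis and Mazzocca~\cite{BBM} proved that maximal
arcs of degree $1<k<q$ exist in $\PG(2,q)$ only for even $q$.

If $r=q$, then each point of $S$ is on exactly one line of $\PG(2,q)$
that contains no other point of $S$. G\'acs~\cite{Gacs} proved that a
subset of $\PG(2,q)$ with this property, meeting every line in $0$, $1$
or $k$ points, is an oval or a unital of order $\sqrt q$. As $k\ge4$, it
is not an oval. This completes the classification.

\begin{corollary}\label{cor:steiner}
Let $S$ be an $S(2,k,v)$ embedded in $\PG(2,K)$, where $k\ge4$ and
$v\le k(k-1)^2$. Then $S$ is a projective subplane of order $k-1$, an
affine subplane of order $k$, a unital in a subplane of order $(k-1)^2$,
or a maximal arc of degree $k$ in a subplane of even order. In
particular, $K$ has characteristic $p>0$, and $k$ or $k-1$ is a power
of~$p$.
\end{corollary}

When $k-1$ is a prime power, a general projection of $\PG(3,k-1)$ into a
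plane over a large extension field is an embedded Steiner system with
$v=k(k-1)^2+k$, and it is not on this list. Since $v\equiv1\pmod{k-1}$,
the only size between our range and this example is $v=k(k-1)^2+1$.

\bigskip

\noindent{\bf Final remark.}
We do not decide that one size. Nor do we classify the unitals of
$\PG(2,n^2)$ or the maximal arcs of $\PG(2,2^h)$; the results above
reduce the embedding problem over every field to these planes.

\begin{thebibliography}{99}

\bibitem{BB}
S.~Bagchi and B.~Bagchi, Designs from pairs of finite fields. I. A cyclic
unital $U(6)$ and other regular Steiner 2-designs,
\emph{J. Combin. Theory Ser. A} \textbf{52} (1989), 51--61.

\bibitem{BBM}
S.~Ball, A.~Blokhuis and F.~Mazzocca, Maximal arcs in Desarguesian planes
of odd order do not exist, \emph{Combinatorica} \textbf{17} (1997),
31--41.

\bibitem{dPW}
A.~A. du Plessis and C.~T.~C. Wall, Application of the theory of the
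discriminant to highly singular plane curves,
\emph{Math. Proc. Cambridge Philos. Soc.} \textbf{126} (1999), 259--266.

\bibitem{Gacs}
A.~G\'acs, On regular semiovals in $\PG(2,q)$,
\emph{J. Algebraic Combin.} \textbf{23} (2006), 71--77.

\bibitem{GSV}
T.~Grundh\"ofer, M.~J. Stroppel and H.~Van Maldeghem, Embeddings of
hermitian unitals into pappian projective planes,
\emph{Aequationes Math.} \textbf{93} (2019), 927--953.

\bibitem{Gruning}
K.~Gr\"uning, Das kleinste Ree-Unital, \emph{Arch. Math.} \textbf{46}
(1986), 473--480.

\bibitem{Hirzebruch}
F.~Hirzebruch, Arrangements of lines and algebraic surfaces, in:
\emph{Arithmetic and Geometry, Vol.~II}, Progr. Math. 36, Birkh\"auser,
1983, 113--140.

\bibitem{KSS}
G.~Korchm\'aros, A.~Siciliano and T.~Sz\H{o}nyi, Embedding of classical
polar unitals in $\PG(2,q^2)$, \emph{J. Combin. Theory Ser. A}
\textbf{153} (2018), 67--75.

\bibitem{Mathon}
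R.~Mathon, Constructions for cyclic Steiner 2-designs,
\emph{Ann. Discrete Math.} \textbf{34} (1987), 353--362.

\bibitem{Nagy}
G.~P. Nagy, Embeddings of Ree unitals in a projective plane over a field,
\emph{Finite Fields Appl.} \textbf{74} (2021), 101875.

\bibitem{Pereira}
J.~V. Pereira, Vector fields, invariant varieties and linear systems,
\emph{Ann. Inst. Fourier} \textbf{51} (2001), 1385--1405.

\bibitem{Redei}
L.~R\'edei, \emph{L\"uckenhafte Polynome \"uber endlichen K\"orpern},
Birkh\"auser, 1970.

\bibitem{Rigby}
J.~F. Rigby, Affine subplanes of finite projective planes,
\emph{Canad. J. Math.} \textbf{17} (1965), 977--1009.

\bibitem{Saito}
K.~Saito, Theory of logarithmic differential forms and logarithmic vector
fields, \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} \textbf{27}
(1980), 265--291.

\bibitem{Schwarzenberger}
R.~L.~E. Schwarzenberger, Vector bundles on the projective plane,
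\emph{Proc. London Math. Soc. (3)} \textbf{11} (1961), 623--640.

\bibitem{SV}
K.-O. St\"ohr and J.~F. Voloch, Weierstrass points and curves over finite
fields, \emph{Proc. London Math. Soc. (3)} \textbf{52} (1986), 1--19.

\bibitem{Ueberberg}
J.~Ueberberg, On regular $\{v,n\}$-arcs in finite projective spaces,
\emph{J. Combin. Des.} \textbf{1} (1993), 395--409.

\end{thebibliography}

\end{document}
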